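\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[text={6.3in,8.6in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Reaction-diffusion equations on manifolds]{Global existence and smoothing for reaction-diffusion equations on manifolds: a proof without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Porous medium equation with reaction. Riemannian manifolds. Global existence. Smoothing effects. Extinction in finite time.}
\subjclass[2010]{Primary: 35K57. Secondary: 35K65, 58J35, 35R01.}

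\begin{abstract}
We give a short proof of the theorem of Grillo, Meglioli and Punzo on global existence and smoothing for $u_t=\Delta u^m+u^p$, with data that are small in the critical Lebesgue space, on manifolds satisfying the Sobolev inequality. The part of the solution above a level that rises linearly in time obeys a differential inequality which forces it to vanish in finite time. This inequality replaces the iteration schemes, the Aronson--B\'enilan bound and the elliptic estimates of the earlier proofs. The argument also applies under an additional Poincar\'e inequality, and to equations with a density in $\R^N$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns global nonnegative solutions of the Cauchy problem
\begin{equation}\label{pb}
\begin{cases}
u_t=\Delta u^m+u^p & \text{in } M\times(0,T),\\
u=u_0 & \text{in } M\times\{0\}.
\end{cases}
\end{equation}
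Here $M$ is a complete noncompact Riemannian manifold of dimension $N$ and infinite volume, with measure $\mu$ and Laplace--Beltrami operator $\Delta$. The standing assumptions are
\[
N\ge3,\qquad p>m>1,\qquad u_0\ge0 .
\]
We write $\|\cdot\|_q$ for the norm of $L^q$. The geometry enters the estimates only through the Sobolev inequality
\begin{equation}\label{S}
C_s\|v\|_{\frac{2N}{N-2}}\le\|\nabla v\|_2\qquad\text{for all } v\in C_c^\infty(M),
\end{equation}
which is always assumed, and in a second result through the Poincar\'e inequality
\begin{equation}\label{P}
C_p\|v\|_2\le\|\nabla v\|_2\qquad\text{for all } v\in C_c^\infty(M).
\end{equation}
The constants $C_s$ and $C_p$ are positive. The model cases are $\R^N$ for \eqref{S} alone, and the hyperbolic space for the two inequalities together.

\subsection{On the existing results and proofs}
In $\R^N$, nontrivial global solutions exist exactly when $p>m+\frac2N$; see \cite{SGKM}, and \cite{F} for the original work on $m=1$. Grillo, Meglioli and Punzo \cite[Theorem 2.2]{GMP} showed that, in this range, \eqref{S} suffices for global existence and smoothing when $u_0\in L^m(M)$ is small in $L^{p_0}(M)$, where
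\[
p_0:=(p-m)\frac N2 .
\]
They also treated every $p>m$ under \eqref{S} and \eqref{P} \cite[Theorem 2.5]{GMP}.

Their proof of the first theorem starts from the monotonicity of Lebesgue norms. A Moser iteration then gives $L^{p_0}$--$L^q$ bounds. It has to stop at a finite $q$, because the admissible size of $u_0$ tends to zero as $q\to\infty$. To reach $L^\infty$, they turn the equation into an elliptic inequality by an estimate of Aronson--B\'enilan type, and apply a Stampacchia estimate that is uniform in the domain.

A second route, adapted from Martynenko and Tedeev \cite{MT}, was taken by the same authors in \cite{GMP2} for the $p$-Laplacian, with the porous medium analogues stated there as well. Meglioli, Oliva and Petitta \cite{MOP} followed it for doubly nonlinear diffusion. It iterates Caccioppoli inequalities along infinitely many levels and cylinders, and closes with a continuation argument for $\sup_{\tau<t}\tau\|u(\tau)\|_\infty^{p-1}$. For data in the critical space, \cite{GMP2} uses the Moser iteration too.

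\subsection{Outline of the new proof in the Riemannian setting}
We prove all of \cite[Theorem 2.2]{GMP} from one energy inequality, with no iteration. Let $w=(u-k(t))_+$, where the level $k$ rises linearly from zero. Its motion produces an absorption term $-k'$ in the equation for $w$. The source is at most a multiple of $w^p+k^p$. Diffusion controls $w^p$ because the $L^{p_0}$ norm is small, and absorption controls $k^p$ if the level rises fast enough. What is left of diffusion and absorption gives
\[
E'\le-cE^{1-\kappa},\qquad E=\int w^q\,d\mu,\qquad 0<\kappa<1 .
\]
Hence $w$ vanishes after a computable time, at which $u\le k$. The exponent $q$ stays fixed, so the smallness condition does not deteriorate.

The ingredients have well-known sources. The case $k=0$, which gives the monotonicity of the norms, is the computation of \cite[Lemma 4.1]{GMP}, and we repeat it. Truncation at a level goes back to De Giorgi and Stampacchia; see \cite{Po} for its use in smoothing estimates. Deducing extinction from a sublinear differential inequality is classical, both for fast diffusion \cite{BC} and for strong absorption \cite{ADS}. In elliptic regularity theory, Tilli \cite{T} replaced De Giorgi's iteration by a differential inequality. The step we have not found in the literature is to create the absorption by moving the level, so that it both controls the source and yields the $L^\infty$ bound.

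When \eqref{P} also holds, \eqref{S} remains true with $N$ replaced by any larger real number. This reduces the range $p>m$ to the previous one.

\subsection{Equations with a density}
As in \cite{GMP}, the method also covers
\begin{equation}\label{pbw}
\begin{cases}
\rho\,u_t=\Delta u^m+\rho\,u^p & \text{in } \R^N\times(0,T),\\
u=u_0 & \text{in } \R^N\times\{0\},
\end{cases}
\end{equation}
where $\rho$ is positive, bounded and continuous. Power-like densities were studied earlier in \cite{MT}.

\subsection{Plan of the paper}
Section \ref{statements} contains the statements. Section \ref{aux} introduces the approximating problems and the energy inequality. The $L^\infty$ bound is derived in Section \ref{est}, and the proof of the main theorem is completed in Section \ref{main}. Sections \ref{poi} and \ref{wei} treat the two variants.

\section{Statements of the results}\label{statements}

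\subsection{Global existence on manifolds}
We use the same notion of solution as \cite{GMP}.

\begin{definition}\label{def}
Let $0\le u_0\in L^1_{loc}(M)$. A nonnegative $u\in L^p_{loc}(M\times(0,T))$ is a solution of \eqref{pb} in $[0,T)$ if
\begin{equation}\label{weak}
\int_0^T\!\!\int_M\big(u\,\varphi_t+u^m\Delta\varphi+u^p\varphi\big)\,d\mu\,dt+\int_Mu_0\,\varphi(\cdot,0)\,d\mu=0
\end{equation}
for all $\varphi\in C_c^\infty(M\times[0,T])$ with $\varphi(\cdot,T)=0$. It is a \emph{global solution} if this holds for every $T>0$.
\end{definition}

For $q>1$ we set
\begin{equation}\label{cq}
c_q:=\frac{2m(q-1)}{(m+q-1)^2}\,C_s^2,\qquad \beta_q:=m-1+\frac{2q}N .
\end{equation}
Note that $p>m+\frac2N$ means $p_0>1$, and that $\beta_{p_0}=p-1$. The main theorem reads as follows.

\begin{theorem}\label{thm1}
Assume \eqref{S} and $p>m+\frac2N$. There exist positive constants $\varepsilon_0,C,\Gamma$, depending only on $p,m,N,C_s$, with the following property. If $0\le u_0\in L^{p_0}(M)$ and $\|u_0\|_{p_0}<\varepsilon_0$, then \eqref{pb} has a global solution $u$, which is bounded in $M\times(\tau,\infty)$ for every $\tau>0$ and satisfies the estimates below for all $t>0$.
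\begin{itemize}
\item[(i)] For $p_0\le q\le\infty$,
\[
\|u(t)\|_q\le C\,t^{-\gamma_q}\|u_0\|_{p_0}^{\delta_q},
\]
where
\[
\gamma_q=\frac1{p-1}\left[1-\frac{N(p-m)}{2q}\right],\qquad
\delta_q=\frac{p-m}{p-1}\left[1+\frac{N(m-1)}{2q}\right].
\]
\item[(ii)] If $u_0\in L^m(M)$, $r>\max\{p_0,\frac N2\}$ and $s=1+\frac2N-\frac1r$, then
\[
\|u(t)\|_\infty\le\Gamma\,t^{-\frac{\gamma}{ms}}\Big\{\|u_0\|_{p_0}^{\delta_r}\Big\}^{\frac1{ms}}\|u_0\|_m^{\frac{s-1}s},
\qquad \gamma=\frac p{p-1}\left[1-\frac{N(p-m)}{2pr}\right].
\]
\item[(iii)] If $1<q<\infty$, $u_0\in L^q(M)$ and in addition $\|u_0\|_{p_0}^{p-m}<c_q$, then
\[
\|u(t)\|_q\le\|u_0\|_q .
\]
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm1} contains \cite[Theorem 2.2]{GMP}. In that statement $u_0\in L^m(M)$ throughout, the thresholds may depend on $r$, and (i) is asserted for finite $q$ with a threshold depending on $q$. Moreover, the braces in (ii) there contain the larger quantity $\|u_0\|_{p_0}^{p\delta_{pr}}+\|u_0\|_{p_0}^{\delta_r}$, whose exponents are called $\delta_1$ and $\delta_2$. We claim novelty for the proof rather than for these refinements; for (i) with $q=\infty$, compare \cite{GMP2}.
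\end{remark}

Under both inequalities, the restriction $p>m+\frac2N$ can be dropped.

\begin{theorem}\label{thm2}
Assume \eqref{S}, \eqref{P} and $p>m$. Let $r>\frac N2$ and $s=1+\frac2N-\frac1r$. There exist positive constants $\varepsilon_1,\Gamma$, depending only on $p,m,N,r,C_s,C_p$, with the following property. If $0\le u_0\in L^m(M)\cap L^r(M)$ and $\|u_0\|_{pN/2}<\varepsilon_1$, then \eqref{pb} has a global solution with
\begin{equation}\label{bound2}
\|u(t)\|_\infty\le\Gamma\,\|u_0\|_m^{\frac{s-1}s}\left[\frac{\|u_0\|_r}{(m-1)t}\right]^{\frac1{ms}}\qquad\text{for all } t>0 .
\end{equation}
If moreover $1<q<\infty$, $u_0\in L^q(M)$ and $\|u_0\|_{pN/2}<\varepsilon_2$, for a suitable $\varepsilon_2>0$ depending also on $q$, then $\|u(t)\|_q\le\|u_0\|_q$ for all $t>0$.
\end{theorem}

\begin{remark}
In \cite[Theorem 2.5]{GMP} the bracket in \eqref{bound2} contains the additional term $\|u_0\|_{pr}^p$, and a specific number stands in place of $\Gamma$. We do not recover that number. Apart from it, that theorem follows from Theorem \ref{thm2}.
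\end{remark}

\subsection{Weighted problems in $\R^N$}
For problem \eqref{pbw} put $d\mu=\rho\,dx$. Solutions are defined by \eqref{weak}, with $\rho^{-1}\Delta\varphi$ in place of $\Delta\varphi$. Norms of functions are taken with respect to $\mu$, and $\|\nabla v\|_2$ with respect to $dx$. With these conventions \eqref{S} holds, because $\rho$ is bounded.

\begin{theorem}\label{thm3}
Let $0<\rho\in C(\R^N)\cap L^\infty(\R^N)$. Then Theorem \ref{thm1} holds for problem \eqref{pbw}. So does Theorem \ref{thm2}, if the weighted form of \eqref{P} is satisfied.
\end{theorem}

\section{Auxiliary results for the approximating problems}\label{aux}

Let $D\subset M$ be a relatively compact open set with smooth boundary, let $n>0$, and let $0\le u_0\in L^\infty(D)$. Consider
\begin{equation}\label{app}
\begin{cases}
u_t=\Delta u^m+\min\{u^p,n\} & \text{in } D\times(0,\infty),\\
u=0 & \text{on } \partial D\times(0,\infty),\\
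u=u_0 & \text{in } D\times\{0\}.
\end{cases}
\end{equation}
The source is bounded and Lipschitz, so the classical existence and comparison theory for the porous medium equation applies (see \cite{ACP,V}). We use it in the following form, which is also the starting point of \cite{GMP}. It is the only result on parabolic equations that we quote.

\begin{proposition}\label{classical}
Problem \eqref{app} has a unique nonnegative solution such that, for every $T>0$,
\[
u\in L^\infty(D\times(0,T))\cap C([0,T];L^1(D)),\qquad u^m\in L^2((0,T);H^1_0(D)),
\]
$u(0)=u_0$, and the equation holds in $L^2((0,T);H^{-1}(D))$. Extended by zero outside $D$, the solution is nondecreasing with respect to $D$, $n$ and $u_0$.
\end{proposition}

In this section and the next, $u$ is this solution and norms are taken over $D$. Observe that $u(t)$ is bounded for every $t$, and that $t\mapsto u(t)$ is continuous in $L^q(D)$ for every finite $q$.

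Let $q>1$. A \emph{level} is a nonnegative affine function $k=k(t)$ on a compact interval $I\subset[0,\infty)$. Given a level, put $w=(u-k)_+$ and define the following functions of $t\in I$:
\begin{gather*}
E=\int_Dw^q\,d\mu,\qquad A=\int_Dw^{q-1}\,d\mu,\qquad
B=\Big(\int_Dw^{\frac{(m+q-1)N}{N-2}}\,d\mu\Big)^{1-\frac2N},\\
G=m(q-1)\int_{\{w>0\}}u^{m-1}w^{q-2}|\nabla u|^2\,d\mu .
\end{gather*}
On $\{u>0\}$, $\nabla u$ stands for $\nabla u^m/(mu^{m-1})$. We also fix $L=L(p)\ge1$ such that
\begin{equation}\label{L}
(x+y)^p\le\tfrac32\,x^p+Ly^p\qquad\text{for all } x,y\ge0 .
\end{equation}

\begin{lemma}\label{energy}
The function $E$ is absolutely continuous on $I$. Almost everywhere in $I$ one has $G\ge2c_qB$ and
\begin{equation}\label{en}
-\frac1q\,E'\ge(k'-Lk^p)A+G-\frac32\int_Dw^{p+q-1}\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
We test the equation with $w^{q-1}$. To justify this, let $\eta>0$ and
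\[
\psi_\eta=\big(w^{q-1}-\eta^{q-1}\big)_+,\qquad
z_\eta=\big(w^{\frac{m+q-1}2}-\eta^{\frac{m+q-1}2}\big)_+ .
\]
Both vanish where $u\le\eta$ and are Lipschitz functions of the bounded function $u^m$, uniformly in $t$. Hence they belong to $L^2(I;H^1_0(D))$. Since $u\ge w$, \eqref{S} gives
\begin{align*}
G_\eta:=\int_D\langle\nabla u^m,\nabla\psi_\eta\rangle\,d\mu
&=m(q-1)\int_{\{w>\eta\}}u^{m-1}w^{q-2}|\nabla u|^2\,d\mu\\
&\ge\frac{4m(q-1)}{(m+q-1)^2}\|\nabla z_\eta\|_2^2\ge2c_q\|z_\eta\|_{\frac{2N}{N-2}}^2 .
\end{align*}
As $\eta\downarrow0$ we have $G_\eta\uparrow G$, and we obtain $G\ge2c_qB$.

Write $v=u-k$ and $\psi_\eta=\Phi_\eta'(v)$, with $\Phi_\eta$ convex and $\Phi_\eta(0)=0$. For $t_1<t_2$ in $I$ the usual chain rule (cf.\ \cite{AL}) holds:
\[
\Big[\int_D\Phi_\eta(v)\,d\mu\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\langle v_t,\psi_\eta\rangle_{H^{-1},H^1_0}\,dt .
\]
Indeed, by convexity $\Phi_\eta(v(t+h))-\Phi_\eta(v(t))$ lies between the products of $v(t+h)-v(t)$ with $\psi_\eta(t)$ and with $\psi_\eta(t+h)$. Divide by $h$, integrate over $D\times(t_1,t_2-h)$ and let $h\downarrow0$. The formula follows because the difference quotients converge to $v_t$ in $L^2(H^{-1})$ and translations are continuous in $L^2(H^1_0)$.

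Now insert the equation and let $\eta\downarrow0$. Since $\Phi_\eta(v)\to w^q/q$ and $\psi_\eta\to w^{q-1}$ uniformly,
\[
\frac{E(t_2)-E(t_1)}q+\int_{t_1}^{t_2}G\,dt=\int_{t_1}^{t_2}\!\!\int_D\big(\min\{u^p,n\}-k'\big)w^{q-1}\,d\mu\,dt .
\]
Thus $G$ is integrable and $E$ is absolutely continuous. Finally, $u^p\le\frac32w^p+Lk^p$ by \eqref{L}, and \eqref{en} follows.
\end{proof}

\section{$L^q$ and $L^\infty$ estimates for $p>m+\frac2N$}\label{est}

We first use the level $k=0$.

\begin{lemma}\label{mono}
Let $p>m+\frac2N$, $q>1$ and $\|u_0\|_{p_0}^{p-m}<\min\{c_{p_0},c_q\}$. Then
\begin{equation}\label{Lq}
\|u(t)\|_q\le\|u_0\|_q\qquad\text{for all } t>0,
\end{equation}
and, for every level,
\begin{equation}\label{abs}
\int_Dw^{p+q-1}\,d\mu\le\frac G2\qquad\text{a.e. in } I .
\end{equation}
\end{lemma}

\begin{proof}
By H\"older's inequality, $w\le u$ and Lemma \ref{energy},
\[
\int_Dw^{p-m}w^{m+q-1}\,d\mu\le\|u\|_{p_0}^{p-m}B\le\frac{\|u\|_{p_0}^{p-m}}{c_q}\,\frac G2 .
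\]
So \eqref{abs} holds on any time interval where $\|u\|_{p_0}^{p-m}\le c_q$. On such an interval $\|u\|_q$ is nonincreasing, by \eqref{en} with $k=0$.

Apply this with the exponent $p_0$. The continuous function $\|u(t)\|_{p_0}^{p-m}$ starts below $c_{p_0}$ and is nonincreasing until it first reaches that value. Hence it never reaches it, and it is nonincreasing for all times. In particular it stays below $c_q$, which proves both claims.
\end{proof}

The next proposition, in which the level moves, is the core of the proof. It does not require $p>m+\frac2N$.

\begin{proposition}\label{key}
Let $q>1$, and suppose that \eqref{Lq} holds and that \eqref{abs} holds for every level. Then, for all $t>0$,
\begin{equation}\label{master}
\|u(t)\|_\infty^{\beta_q}\le\Lambda_q\Big(\frac1t+2L\|u(t)\|_\infty^{p-1}\Big)\|u_0\|_q^{\frac{2q}N},
\qquad \Lambda_q:=\frac{[N(1+\beta_q)]^{1+\beta_q}}{c_q}.
\end{equation}
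\end{proposition}

\begin{proof}
Write $\beta=\beta_q$. We may assume that $u(t)\not\equiv0$. Take $0<K<\|u(t)\|_\infty$ and define $\tau\in(0,t)$ by
\[
\frac1\tau=\frac1t+2LK^{p-1}.
\]
On $I=[t-\tau,t]$ let $k$ be the level that rises from $0$ to $K$. Then
\[
k'-Lk^p\ge\frac K\tau-LK^p\ge\frac K{2\tau}.
\]
By \eqref{en}, \eqref{abs} and $G\ge2c_qB$,
\begin{equation}\label{two}
-E'\ge\frac K{2\tau}\,A+\frac{c_q}2\,B\qquad\text{a.e. in } I .
\end{equation}
In particular $E\ge E(t)$ on $I$, and $E(t)>0$ because $K<\|u(t)\|_\infty$.

By the definition of $\beta$,
\[
\beta\,(q-1)+\Big(1-\frac2N\Big)\frac{(m+q-1)N}{N-2}=\Big(\beta+1-\frac2N\Big)q ,
\]
so H\"older's inequality gives $E^{\beta+1-\frac2N}\le A^\beta B$. Since $-E'$ dominates each of the two terms in \eqref{two},
\[
(-E')^{1+\beta}\ge\Big(\frac{K}{2\tau}A\Big)^\beta\,\frac{c_q}2B\ge\frac{c_q}2\Big(\frac K{2\tau}\Big)^\beta E^{1+\beta-\frac2N}.
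\]
With $\kappa=\frac2{N(1+\beta)}$, this reads
\[
-(E^\kappa)'\ge\kappa\left[\frac{c_q}2\Big(\frac K{2\tau}\Big)^\beta\right]^{\frac1{1+\beta}} .
\]
Integrate over $I$ and raise to the power $1+\beta$. Using \eqref{Lq}, we find
\[
c_q\Big(\frac\kappa2\Big)^{1+\beta}\tau K^\beta\le E(t-\tau)^{\frac2N}=\|u(t-\tau)\|_q^{\frac{2q}N}\le\|u_0\|_q^{\frac{2q}N}.
\]
That is, $K^\beta\le\Lambda_q\,\tau^{-1}\|u_0\|_q^{2q/N}$. Letting $K\uparrow\|u(t)\|_\infty$ gives \eqref{master}.
\end{proof}

For $q=p_0$, the same power of $\|u(t)\|_\infty$ appears on both sides of \eqref{master}. Accordingly, we define $\varepsilon_0$ by
\begin{equation}\label{eps}
\varepsilon_0^{\,p-m}:=\min\Big\{c_m,\ \frac1{4L\Lambda_{p_0}}\Big\}=\min\Big\{c_m,\ \frac{c_{p_0}}{4L(Np)^p}\Big\}<c_{p_0}.
\end{equation}

\begin{proposition}\label{smooth}
Let $p>m+\frac2N$ and $\|u_0\|_{p_0}<\varepsilon_0$. Then, for all $t>0$,
\begin{equation}\label{small}
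2L\|u(t)\|_\infty^{p-1}\le\frac1t .
\end{equation}
Moreover, for every $q>1$ with $\|u_0\|_{p_0}^{p-m}<c_q$, and in particular for $q=p_0$ and $q=m$,
\begin{equation}\label{final}
\|u(t)\|_q\le\|u_0\|_q,\qquad \|u(t)\|_\infty^{\beta_q}\le\frac{2\Lambda_q}t\,\|u_0\|_q^{\frac{2q}N}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{mono}, we may use \eqref{master} for each such $q$. For $q=p_0$ it gives
\[
\|u(t)\|_\infty^{p-1}\le\frac1{4Lt}+\frac12\|u(t)\|_\infty^{p-1}.
\]
Since $\|u(t)\|_\infty$ is finite, \eqref{small} follows. Then \eqref{final} follows from \eqref{Lq}, \eqref{master} and \eqref{small}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{main}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\varepsilon_0$ from \eqref{eps}. Let $D_1\subset D_2\subset\cdots$ be smooth, relatively compact open sets exhausting $M$. Let $u_n$ solve \eqref{app} in $D_n$ with datum $\min\{u_0,n\}$, and extend it by zero. By Proposition \ref{classical}, for every $t$ the sequence $u_n(t)$ increases to a limit $u(t)$. The constants in \eqref{final} do not depend on $n$. So, by monotone convergence, \eqref{final} holds on $M$ for $u$ and $u_0$, for every $t>0$ and every $q>1$ such that $u_0\in L^q(M)$ and $\|u_0\|_{p_0}^{p-m}<c_q$.

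This proves (iii). Writing $U=\|u(t)\|_\infty$ and taking $q=p_0$, it also gives
\begin{equation}\label{U}
\|u(t)\|_{p_0}\le\|u_0\|_{p_0},\qquad U^{p-1}\le\frac{2\Lambda_{p_0}}t\,\|u_0\|_{p_0}^{p-m}.
\end{equation}
In particular, $u$ is bounded in $M\times(\tau,\infty)$ for every $\tau>0$.

\smallskip
\emph{The limit is a solution.} Let $\Omega\subset M$ be compact and let $b=\min\{p,p_0\}>1$. By \eqref{U},
\[
\int_\Omega u(t)^p\,d\mu\le U^{p-b}\int_\Omega\big(1+u(t)^{p_0}\big)\,d\mu\le C_\Omega\,t^{-\frac{p-b}{p-1}},
\]
which is integrable on $(0,T)$. Hence $u$, $u^m$ and $u^p$ belong to $L^1(\Omega\times(0,T))$. Given $\varphi$, for large $n$ the function $u_n$ satisfies \eqref{weak} with source $\min\{u_n^p,n\}$ and datum $\min\{u_0,n\}$. Dominated convergence yields \eqref{weak} for $u$.

\smallskip
\emph{Proof of} (i). We have $\gamma_q=\frac1{p-1}(1-\frac{p_0}q)$ and $\delta_q=(p-m)\gamma_q+\frac{p_0}q$. Thus \eqref{U} gives
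\begin{equation}\label{int}
\|u(t)\|_q\le U^{1-\frac{p_0}q}\|u_0\|_{p_0}^{\frac{p_0}q}\le C\,t^{-\gamma_q}\|u_0\|_{p_0}^{\delta_q},
\qquad C=\max\{1,2\Lambda_{p_0}\}^{\frac1{p-1}} .
\end{equation}

\smallskip
\emph{Proof of} (ii). Let $\lambda=\frac N{2r}\in(0,1)$, so that $\frac2N(1-\lambda)=s-1$. Take the second inequality of \eqref{final} for $q=m$ and for $q=p_0$, raise these to the powers $1-\lambda$ and $\lambda$, and multiply. With $C'=2\max\{\Lambda_m,\Lambda_{p_0}\}$ we get
\[
U^{ms-1+\frac{p_0}r}\le\frac{C'}t\,\|u_0\|_m^{m(s-1)}\|u_0\|_{p_0}^{\frac{p_0}r}.
\]
Multiply by $U^{1-p_0/r}$ and use the second inequality of \eqref{int} with $q=r$:
\[
U^{ms}\le CC'\,t^{-1-\gamma_r}\|u_0\|_{p_0}^{\delta_r}\|u_0\|_m^{m(s-1)} .
\]
Since $1+\gamma_r=\gamma$ and $ms>1$, (ii) holds with $\Gamma=\max\{1,CC'\}$.
\end{proof}

\begin{remark}
The factor $4L(Np)^p$ in \eqref{eps} can be avoided, if one wants a threshold of the form given in \cite[Remark 2.3]{GMP}. Let $q_1=\frac{(m+p_0-1)N}{N-2}$ and assume only that
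\[
\|u_0\|_{p_0}^{p-m}<\min\{c_m,c_{p_0},c_{q_1}\}.
\]
Let $u$ solve \eqref{app}, and let $C$ denote constants depending on $p,m,N,C_s$. For $q=p_0$ and $k=0$, Lemmas \ref{energy} and \ref{mono} give $\int_0^{t/2}B\le C$. Hence $\|u(t_1)\|_{q_1}^{m+p_0-1}\le C/t$ for some $t_1\in(0,t/2)$. Apply \eqref{master} with $q=q_1$, starting from time $t_1$. Since $\beta_{q_1}=\frac{N(p-1)}{N-2}$, the number $X=t\|u(t)\|_\infty^{p-1}$ satisfies $X^{\frac N{N-2}}\le C(1+X)$. So $X\le C$, and this bound can replace \eqref{small}, with different constants in \eqref{final}.
\end{remark}

\section{The range $p>m$}\label{poi}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\nu=\frac{pN}{p-m}>N$. Interpolating between \eqref{P} and \eqref{S}, we get
\[
\|v\|_{\frac{2\nu}{\nu-2}}\le\|v\|_2^{\frac mp}\,\|v\|_{\frac{2N}{N-2}}^{1-\frac mp}\le\tilde C_s^{-1}\|\nabla v\|_2,
\qquad \tilde C_s=C_p^{\frac mp}C_s^{1-\frac mp}.
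\]
In Sections \ref{aux}--\ref{main}, $N$ served only as a real number larger than $2$ for which \eqref{S} holds. Those sections therefore apply with $(\nu,\tilde C_s)$ in place of $(N,C_s)$. We mark the corresponding constants with a tilde. The critical exponent becomes
\[
\tilde p_0=(p-m)\frac\nu2=\frac{pN}2>1 .
\]
Set $\varepsilon_1=\min\{\tilde\varepsilon_0,\tilde c_r^{\,1/(p-m)}\}$ and $\varepsilon_2=\min\{\varepsilon_1,\tilde c_q^{\,1/(p-m)}\}$. Section \ref{main} then provides the global solution $u=\lim u_n$ and the bound on $\|u(t)\|_q$.

It remains to prove \eqref{bound2}. By Lemma \ref{mono} and Proposition \ref{smooth}, used with $\nu$, each $u_n$ satisfies \eqref{small}, and also \eqref{Lq} and \eqref{abs} for $q=m$ and $q=r$. None of these three inequalities involves the dimension. We may thus apply Proposition \ref{key} with the original pair $(N,C_s)$, insert \eqref{small}, and let $n\to\infty$:
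\[
\|u(t)\|_\infty^{\beta_q}\le\frac{2\Lambda_q}t\,\|u_0\|_q^{\frac{2q}N}\qquad\text{for } q=m,\ r .
\]
Raise these two inequalities to the powers $1-\lambda$ and $\lambda=\frac N{2r}$, and multiply. Since $(1-\lambda)\beta_m+\lambda\beta_r=ms$, we obtain
\[
\|u(t)\|_\infty^{ms}\le\frac{2\Lambda_m^{1-\lambda}\Lambda_r^\lambda}t\,\|u_0\|_m^{m(s-1)}\|u_0\|_r ,
\]
which is \eqref{bound2}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{wei}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $D_n$ be the ball of radius $n$ centred at the origin, and replace the equation in \eqref{app} by
\[
\rho\,u_t=\Delta u^m+\rho\min\{u^p,n\}.
\]
On $D_n$ the density lies between two positive constants, and Proposition \ref{classical} holds for this equation too (see \cite{GMPo} for the weighted theory). Define $E$, $A$, $B$ with $d\mu=\rho\,dx$, and $G$, $G_\eta$ with $dx$. The proof of Lemma \ref{energy} is unchanged, except that $\rho v_t$ takes the place of $v_t$ in the duality pairing. Sections \ref{est}--\ref{poi} use only that lemma, Proposition \ref{classical}, the inequalities \eqref{S} and \eqref{P}, and facts valid for any Radon measure. They apply as written.
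\end{proof}

\end{document}
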